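\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\head}[1]{\bigskip\noindent\underline{\bf #1}\bigskip}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}
{\large\bf STABILIZED GRAVITY ON THE LATTICE:}\\[6pt]
{\large\bf Ground State and Vanishing Cosmological Constant}
\end{center}

\begin{center}{\bf Abstract}\end{center}

Langevin evolution between fixed endpoints, which defines ``fifth-time'' stabilized Einstein-Cartan gravity, is analyzed on lattices of arbitrary size, with no expansion in $\hbar$. For a lattice theory with exact local Lorentz invariance and a Wilson-type term in the supermetric, it is proved that: 1) for every cosmological constant $\lambda\ne0$ the Fokker-Planck Hamiltonian has discrete spectrum and a unique ground state, so the endpoints are forgotten exponentially fast; 2) the free energy per site is at least $2|\lambda|$, and on large lattices is of order $\lambda$ as $\lambda\to0^+$; and 3) in that limit the volume per site is of order $\lambda^{-2}$, and the mean curvature is $2\lambda+O(\lambda^{3/2})$. For the direct finite-difference version of the continuum theory, the free energy has a cusp at $\lambda=0$. This is its absolute minimum, the value there is computed exactly, and no ground state exists at that point. In both theories the distribution of a dynamical cosmological constant concentrates at zero.

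\section{Introduction}

A Euclidean action which is unbounded from below defines no Boltzmann distribution, but it still defines a Langevin equation. If the evolution is required to reach a prescribed final state, the runaway solutions are discarded, and one obtains the fifth-time theory of Greensite and Halpern \cite{GH}. This interpretation goes back to Claudson and Halpern and to Giveon et al.\ \cite{Giveon}. Greensite \cite{G2} extended it to the stabilized gravity of ref.\ \cite{G1}, and simulated the Einstein-Cartan theory on $2^4\times4$ and $3^4\times4$ lattices. The data showed a mean curvature proportional to the cosmological constant $\lambda$, a volume which diverges as $\lambda\to0$, and a peak in the negative free energy at that point. In this article I derive such properties analytically.

Two things have been missing. The first is a proof that the stabilized theory exists. Independence of the endpoints was deduced in ref.\ \cite{G2} from the ground state of the Fokker-Planck Hamiltonian, whose existence was inferred from a lower bound on the potential. But such a potential need not bind. In gravity it has valleys running to infinite volume and infinite shear, and the supermetric is singular where the tetrad degenerates.

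The second is control of the peak at $\lambda=0$, which bears on the Baum-Hawking-Coleman mechanism \cite{BHC}. Besides the simulation, the evidence consists of a minisuperspace study by Carlini and Martellini \cite{CM} and a one-loop calculation around the four-sphere by Greensite \cite{G3}. Both expand around a chosen background, and neither excludes that other configurations dominate. I know of no non-perturbative analytic treatment of either question.

Section 2 sets up the Langevin evolution for two lattice versions of the connection, one compact and one non-compact. In section 3 it is shown that the conformal mode contributes at least $2|\lambda|$ per site to the free energy, whatever the connection is doing. The starting point, that at fixed connection the action is a quadratic polynomial in $\sqrt{\det e}$, has recently been emphasized by Alexander, Isichei and Magueijo \cite{AIM}. It is combined here with the factorization of the Hamiltonian familiar from supersymmetric quantum mechanics \cite{Witten}.

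Section 4 contains the main results, for the compact connection. The valleys are closed by zero-point motion, a mechanism described by Simon \cite{Simon}, and the proof uses a commutator estimate of the kind found in ref.\ \cite{HN}. This gives the ground state for all $\lambda\neq0$. Matching upper and lower bounds on the free energy and the volume then follow, with the help of an explicit lattice solution. Section 5 treats the non-compact connection, where the free energy at $\lambda=0$ can be found exactly, and where fixing the endpoints fails to keep the volume finite at $\lambda=0$. The consequences for the cosmological constant, the relation to the action simulated in ref.\ \cite{G2}, and the questions left open are taken up in section 6.

\section{Langevin Evolution on the Lattice}

We set $\hbar=16\pi G=1$ and take a periodic lattice of $N=L^4$ sites, with $L$ even. The fifth time is kept continuous. Each site carries a tetrad $e^a_\mu(n)$, with inverse $e_a^\mu$, metric $g_{\mu\nu}=e^a_\mu e^a_\nu$ and volume $v=\det e>0$. The action is the lattice Einstein-Cartan action of refs.\ \cite{MP,G2},
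\begin{equation}
S=\sum_n\Big[\lambda\det e-\tfrac14\epsilon^{\mu\nu\rho\sigma}\epsilon_{abcd}R^{ab}_{\mu\nu}e^c_\rho e^d_\sigma\Big]=\sum_n v\,(\lambda-R),
\label{S}
\end{equation}
where $R_{ab}=e_b^\mu e_c^\nu R^{ac}_{\mu\nu}$ and $R=R_{aa}$. The curvature $R^{ab}_{\mu\nu}(n)$ depends on the connection alone.

For the {\it compact} connection the variables are links $U_\mu(n)\in\mathrm{Spin}(4)$, in the four-dimensional spinor representation, and
\begin{align}
R^{ab}_{\mu\nu}(n)&=-\tfrac14\Tr\,[\gamma_a,\gamma_b]\,U_{\mu\nu}(n),\nonumber\\
U_{\mu\nu}(n)&=U_\mu(n)U_\nu(n+\mu)U_\mu^{-1}(n+\nu)U_\nu^{-1}(n).
\end{align}
This is the curvature of ref.\ \cite{G2}, and local Lorentz invariance is exact. For the {\it non-compact} connection the variables are antisymmetric matrices $\omega_\mu(n)$, and
\begin{equation}
R_{\mu\nu}=\nabla_\mu\omega_\nu-\nabla_\nu\omega_\mu+[\omega_\mu,\omega_\nu].
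\end{equation}
Here $\nabla_\mu$ is any translation-invariant, finite-range difference operator which annihilates constants.

The supermetric of ref.\ \cite{G2} is $v\,g^{\mu\nu}(\delta e^a_\mu\delta e^a_\nu+\delta\omega^{ab}_\mu\delta\omega^{ab}_\nu)$. Let $\p^I_\mu$, $I=1,\dots,6$, be the derivatives with respect to orthonormal components of $\omega_\mu(n)$, or the corresponding generators of left multiplication on $U_\mu(n)$. The diffusion operator is
\begin{equation}
\Delta=G^{MN}\p_M\p_N=\sum_n\Big[\frac{g_{\mu\nu}}{v}\frac{\p^2}{\p e^a_\mu\p e^a_\nu}+\Big(\frac{g_{\mu\nu}}{v}+\alpha\,\delta_{\mu\nu}\Big)\p^I_\mu\p^I_\nu\Big].
\label{Delta}
\end{equation}
For the non-compact connection $\alpha=0$. For the compact connection we fix any $\alpha>0$. Since the lattice tetrad is the lattice spacing $a$ times the continuum tetrad, the $\alpha$ term is of relative order $a^2$ in the naive continuum limit. It is gauge invariant. Below, $c$ and $C$ denote positive constants which may depend on $\alpha$ and $\nabla_\mu$, but not on $L$ or $\lambda$.

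Langevin evolution in the Ito calculus is the diffusion with generator $\Delta-G^{MN}\p_MS\,\p_N$. A history which leaves every compact set, for instance by reaching $v=0$, is terminated and does not arrive at the final state.

Introduce $X_{ab}=e^b_\mu\,\p/\p e^a_\mu$, which generate left multiplication on the tetrad. Since $X_{ab}v=\delta_{ab}v$, the first term in \rf{Delta} equals $X_{ab}v^{-1}X_{ab}$. The $X_{ab}$ preserve the Haar measure of $GL(4)$, so $\Delta$ is symmetric with respect to
\begin{equation}
dm=\prod_n v^{-4}d^{16}e\times(\text{Haar or Lebesgue measure for the connection}).
\end{equation}
This is the measure on a single time slice. It should be distinguished from the factor $\det^{10}(e)$ of ref.\ \cite{G2}, which normalizes each Gaussian time step.

The Langevin generator is $-e^{S/2}He^{-S/2}$, where the Fokker-Planck Hamiltonian and its quadratic form on real wave functions are
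\begin{align}
H&=-\Delta+\tfrac14G^{MN}\p_MS\,\p_NS-\tfrac12\Delta S,\nonumber\\
(\psi,H\psi)&=\int dm\;G^{MN}\big(\p_M\psi+\tfrac12\psi\,\p_MS\big)\big(\p_N\psi+\tfrac12\psi\,\p_NS\big).
\label{H}
\end{align}
We write $H=H_e+H_\omega$ according to the two terms in \rf{Delta}. Both parts are non-negative. Operator inequalities will be proved for smooth $\psi$ of compact support, and $H$ denotes the Friedrichs extension.

The configuration space is a connected manifold and $\Delta$ is elliptic. The kernel $K_t(\phi,\phi')$ of $e^{-tH}$ is therefore smooth and strictly positive, and is the increasing limit of the Dirichlet kernels of an exhaustion by bounded domains \cite{heat}. Conjugating on each domain and passing to the limit, the Langevin transition density is $e^{[S(\phi)-S(\phi')]/2}K_t(\phi,\phi')$. The prefactor cancels when both endpoints are fixed. Averages $\la\cdot\ra_T$ over histories from $\phi_i$ at $t_5=-T$ to $\phi_f$ at $t_5=T$ are thus given exactly by the fifth-time theory, with partition function $Z_T=K_{2T}(\phi_i,\phi_f)$.

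Let $E_0=\inf\mathrm{spec}\,H$ and $k_\phi=K_{1/2}(\phi,\cdot)$. Then
\begin{equation}
Z_T=(k_{\phi_i},e^{-(2T-1)H}k_{\phi_f})\le e^{-(2T-1)E_0}\sqrt{K_1(\phi_i,\phi_i)K_1(\phi_f,\phi_f)} .
\label{Zup}
\end{equation}
On the other hand $Z_T$ is at least the Dirichlet kernel of any bounded domain containing the endpoints. That kernel decays with the lowest Dirichlet eigenvalue, which tends to $E_0$ as the domain grows. So the free energy per site,
\begin{equation}
f(\lambda)=-\lim_{T\to\infty}\frac{\ln Z_T}{2TN}=\frac{E_0}{N},
\label{f}
\end{equation}
exists for all endpoints, whether or not there is a ground state. This is a standard property of heat kernels \cite{heat}.

\section{The Conformal Mode}

The argument of this section holds for both connections. The deviation from the Einstein equations at a site is measured by the matrix
\begin{equation}
Y_{ab}=\sqrt v\,\big(R_{ab}-\tfrac12\lambda\delta_{ab}\big).
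\end{equation}
Using $X_{ab}e_c^\mu=-\delta_{cb}e_a^\mu$, one finds $X_{ab}S=\sqrt v\,(2Y_{ba}-\delta_{ab}\,\mathrm{tr}\,Y)$. In four dimensions the square of this matrix is $4v|Y|^2$, with $|Y|^2=Y_{ab}Y_{ab}$.

The action \rf{S} is affine in each row $e^a$ of each tetrad. Both derivatives in the first term of \rf{Delta} act on the same row, so that term annihilates $S$. Integrating by parts we have, for {\it either} sign $\tau=\pm1$,
\begin{align}
(\psi,H_e\psi)&=\sum_n\int dm\,\Big[v^{-1}\sum_{ab}(X_{ab}\psi)^2+|Y|^2\psi^2\Big]\nonumber\\
&=\sum_n\int dm\;v^{-1}\sum_{ab}\big(X_{ab}\psi+\tfrac12\tau\psi X_{ab}S\big)^2 .
\label{He}
\end{align}

In the last expression keep only the trace, using $\sum_{ab}M_{ab}^2\ge\frac14(\mathrm{tr}\,M)^2$. Put $x=\sqrt{v(n)}$, and hold fixed the unimodular part of $e(n)$ and all other variables. Then $X_{aa}=2x\,\p_x$, the measure is proportional to $dx/x$, and
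\begin{equation}
S=\lambda x^2-rx+\mathrm{const},
\end{equation}
with $r$ independent of $x$. With $\psi=\sqrt x\,\varphi$, the contribution of site $n$ is at least
\begin{equation}
\int dx\,\big(\varphi'+\tfrac12u\varphi\big)^2=\int dx\,\big(\varphi'-\tfrac12u\varphi\big)^2-\int dx\;u'\varphi^2,
\end{equation}
where $u=\tau(2\lambda x-r)+1/x$. The curvature drops out of $-u'=-2\tau\lambda+1/x^2$. Choosing $\tau$ opposite in sign to $\lambda$, and recalling the first line of \rf{He}, we obtain the two inequalities
\begin{equation}
H_e\ \ge\ \sum_n\Big(2|\lambda|+\frac1{v(n)}\Big),\qquad\qquad H_e\ \ge\ \sum_n|Y(n)|^2 .
\label{basic}
\end{equation}
The first says that a cosmological constant of either sign costs at least $2|\lambda|$ per site, and that degenerate tetrads are repelled.

\section{Compact Connection}

To obtain a ground state we must still exclude escape to large volume, and to large shear at fixed volume. Let $l_1\ge l_2\ge l_3\ge l_4$ be the singular values of $e(n)$, so that $v=l_1l_2l_3l_4$.

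Rotate the frame so that the vectors $e_a^\mu$ have Euclidean lengths $1/l_a$, and let $k_{ab}=e_a^\mu e_b^\nu R^{ab}_{\mu\nu}$, with no sum on $a,b$. Plaquettes are bounded, so $|k_{ab}|\le C/(l_al_b)$. Also
\begin{equation}
R_{11}=k_{12}+k_{13}+k_{14},\qquad R_{11}+R_{44}-R_{22}-R_{33}=2(k_{14}-k_{23}).
\end{equation}
The products $l_1l_2$ and $l_1l_3$ are at least $\sqrt v$, and so is one of $l_1l_4$ and $l_2l_3$. By the second identity $k_{14}$ and $k_{23}$ differ by at most $C|Y|/\sqrt v$. Hence $|R_{11}|\le C(1+|Y|)/\sqrt v$, and since $\lambda/2=R_{11}-Y_{11}/\sqrt v$,
\begin{equation}
\lambda^2v\le C\,(1+|Y|^2).
\label{vol}
\end{equation}

The shear is confined by the zero-point motion of the links. Define
\begin{equation}
b=l_1l_2,\qquad\sigma=\frac b{\sqrt v}\ge1,\qquad w=\frac{\sigma^2}{\sigma+\hat b},
\end{equation}
where $\hat b(n)$ is the largest value of $b$ within two steps of $n$. We have
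\[
R_{ab}=\sum_{\mu<\nu}R^{ac}_{\mu\nu}\beta^{\mu\nu}_{bc},\qquad \beta^{\mu\nu}_{bc}=e_b^\mu e_c^\nu-e_b^\nu e_c^\mu .
\]
All entries of $\beta$ are at most $1/(l_3l_4)=b/v$ in magnitude, and for some pair $\mu<\nu$ we have $|\beta^{\mu\nu}|\ge c\,b/v$. Fix the tetrads, and let $\p$ stand for the three derivatives along the first $SU(2)$ factor of the link $U_\nu(n+\mu)$.

Among the plaquettes based at $n$, only $U_{\mu\nu}(n)$ contains this link. The derivatives multiply its first factor, a unit quaternion $u$, by an orthonormal triple of imaginary units $t_I$. The part of $R_{\mu\nu}$ with this chirality is proportional to $\mathrm{Im}\,u$, and
\[
\sum_I|\mathrm{Im}(t_Iu)|^2=3-|\mathrm{Im}\,u|^2\ge2 .
\]
An antisymmetric $4\times4$ matrix $M$ of definite chirality is a multiple of an orthogonal matrix, so $|M\beta|=\frac12|M||\beta|$. It follows that for every link configuration
\begin{equation}
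|\p Y|\ge c\,\sigma,\qquad|\p Y|+|\p^2Y|\le C\sigma,\qquad|\p^2S|\le C\hat b .
\end{equation}
The last bound holds because each plaquette containing the link is based within two steps of $n$, and has coefficient at most $C\hat b$ in $S$.

With norms taken over the links, an integration by parts gives
\begin{align}
c\,\sigma^2\|\psi\|^2\le\int\psi^2|\p Y|^2&=-\int\big(\psi^2\,Y\cdot\p^2Y+2\psi\,\p\psi\;Y\cdot\p Y\big)\nonumber\\
&\le C\sigma\,\|Y\psi\|\,\big(\|\psi\|+\|\p\psi\|\big).
\end{align}
Write $\p_S\psi=\p\psi+\frac12\psi\,\p S$. Expanding the square shows that $\|\p\psi\|^2\le\|\p_S\psi\|^2+C\hat b\|\psi\|^2$. Therefore, for any $t>0$,
\begin{equation}
t\sigma\|\psi\|^2\le\|Y\psi\|^2+C_1t^2\big[\|\p_S\psi\|^2+(\sigma+\hat b)\|\psi\|^2\big].
\end{equation}
The choice $t=\sigma/[2C_1(\sigma+\hat b)]$ yields $w\|\psi\|^2\le4C_1\|Y\psi\|^2+\|\p_S\psi\|^2$.

Now sum over $n$ and integrate over the tetrads. The first term is controlled by \rf{basic}. Each link is selected by at most three sites, so the second is controlled by the $\alpha$ term of $H_\omega$. Together with \rf{basic} and \rf{vol}, this gives
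\begin{equation}
\sum_nw\le CH,\qquad\qquad\sum_n\Big(w+\frac1v+\lambda^2v\Big)\le C\,(H+N).
\label{confine}
\end{equation}

For $\lambda\ne0$ the last sum has compact sublevel sets. Indeed, on such a set all volumes are bounded above and below. At the site where $b$ is largest, $\hat b=b$, and so
\begin{equation}
b=w\,(v+\sqrt v).
\label{top}
\end{equation}
Thus $b$ is bounded at every site. Then $l_2^2\ge v/b$ bounds $l_1=b/l_2$ from above, and $l_4\ge v/l_1^3$ is bounded from below.

By \rf{confine}, normalized states of bounded energy have uniformly small weight outside a large compact set. On compact sets they are bounded in the Sobolev space $H^1$. By Rellich's theorem they form a precompact set in $L^2$, so $H$ has discrete spectrum. Since $K_t>0$, the ground state $\Psi_0$ is unique and strictly positive \cite{RS}. It is therefore invariant under translations and gauge transformations. For a bounded observable $Q$ at $t_5=0$,
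\begin{equation}
\la Q\ra_T=\frac{(k_{\phi_i},e^{-(T-1/2)H}Q\,e^{-(T-1/2)H}k_{\phi_f})}{(k_{\phi_i},e^{-(2T-1)H}k_{\phi_f})}=(\Psi_0,Q\Psi_0)+O(e^{-\gamma T}),
\label{forget}
\end{equation}
where $\gamma>0$ is the gap, and we used $(k_\phi,\Psi_0)=e^{-E_0/2}\Psi_0(\phi)>0$.

This is the first result: {\it for every $\lambda\ne0$ and every $L$, the stabilized theory exists and is independent of the initial and final states.} In the rest of this section $\la\cdot\ra$ denotes the ground state average.

\head{The Free Energy Near $\lambda=0$}

From \rf{basic} we have $f\ge2|\lambda|$. An upper bound for $0<\lambda\le1$ is obtained from a lattice solution of constant curvature.

Let $d_{\mu\nu}(n)$ be the Frobenius norm of $U_{\mu\nu}(n)-\gamma_\mu\gamma_\nu$, and let $D=\sum_n\sum_{\mu<\nu}d_{\mu\nu}^2$. With no sum on indices,
\begin{equation}
R^{\mu\nu}_{\mu\nu}=2-\tfrac14d_{\mu\nu}^2 .
\label{plaq}
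\end{equation}
If $D=0$ then $R^{ab}_{\mu\nu}=2(\delta^a_\mu\delta^b_\nu-\delta^a_\nu\delta^b_\mu)$. In that case the tetrad $e=s\mathbf 1$ has $Y=0$ provided $s^2=12/\lambda$.

To see that $D=0$ is attained, represent the $\gamma_\mu$ by quaternionic matrices,
\[
\gamma_\mu=\begin{pmatrix}0&\bar q_\mu\\ q_\mu&0\end{pmatrix},\qquad(q_1,q_2,q_3,q_4)=(1,-j,-k,-i),
\]
so that $\gamma_\mu\gamma_\nu=\mathrm{diag}(\bar q_\mu q_\nu,\,q_\mu\bar q_\nu)$. Take
\begin{align*}
u_1&=\tfrac12(1+i+j+k),&u_2&=\tfrac12(1+i-j-k),\\
u_3&=\tfrac12(1-i+j-k),&u_4&=\tfrac12(1-i-j+k),
\end{align*}
and $(u'_1,u'_2,u'_3,u'_4)=(\bar u_1,\bar u_4,\bar u_2,\bar u_3)$. Direct multiplication gives
\[
\begin{array}{c|rrrrrr}
\mu\nu&12&13&14&23&24&34\\ \hline
u_\mu u_\nu\bar u_\mu\bar u_\nu&j&k&i&i&-k&j\\
u'_\mu u'_\nu\bar u'_\mu\bar u'_\nu&-j&-k&-i&i&-k&j
\end{array}
\]
The two rows are $-\bar q_\mu q_\nu$ and $-q_\mu\bar q_\nu$. The staggered phases of ref.\ \cite{KS} reverse the sign of every plaquette, so
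\begin{equation}
U^*_\mu(n)=(-1)^{n_1+\dots+n_{\mu-1}}\,\mathrm{diag}(u_\mu,u'_\mu)
\end{equation}
has $D=0$.

We also need bounds on $I(\beta)=\int dU\,e^{-\beta D}$ for $\beta\ge1$. Restricting each of the $4N$ links to a ball of radius $\beta^{-1/2}$ around $U^*$ gives $I\ge c^N\beta^{-12N}$.

For an upper bound, slice the lattice at $n_4=0,\dots,L-1$. For each site $n$ with $n_4\le L-2$, retain in $D$ only the three plaquettes $U_{4m}(n)$, $m=1,2,3$, and the two plaquettes $U_{12}(n+4)$, $U_{13}(n+4)$ on the next slice. Integrate from the top slice downwards. At each step, replace the links $U_m(n+4)$ by the variables $U_{4m}(n)$, which preserves Haar measure. Then
\[
U_{1m}(n+4)=U_4^{-1}(n)\,A_m\,U_4(n),\qquad m=2,3,
\]
where $A_m$ is the plaquette formed from the links $U_{4m'}U_{m'}$ of the lower slice, and does not depend on any $U_4$.

The pair $(\gamma_1\gamma_2,\gamma_1\gamma_3)$ is fixed under conjugation only by the finite center of Spin(4). Compare $U_4(n)$ with the value which minimizes the two retained terms. By the triangle inequality, those terms are at least $c$ times the squared distance to that value, modulo the center. The integral over $U_4(n)$ is therefore at most $C\beta^{-3}$, whatever $A_2$ and $A_3$ are. Each $U_{4m}(n)$ gives another factor $C\beta^{-3}$. Hence
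\begin{equation}
c^N\beta^{-12N}\le I(\beta)\le C^N\beta^{-12N(1-1/L)} .
\label{I}
\end{equation}

Fix a smooth bump function $\chi_0$ supported in the unit ball of $4\times4$ matrices. For $s\ge2$ let $\chi_s$ be $\prod_n\chi_0(e(n)-s\mathbf 1)$, normalized in Haar measure. On its support $v$ is of order $s^4$ and the coefficients of $X_{ab}$ are $O(s)$, so
\begin{equation}
\sum_n\int v^{-1}|X\chi_s|^2\le CN/s^2 .
\label{bump}
\end{equation}
With $s^2=12/\lambda$, take the normalized trial state
\begin{equation}
\psi=\chi_s(e)\,e^{-S/2}\Big(\int dU\,e^{-S}\Big)^{-1/2}.
\end{equation}
By \rf{H}, $(\psi,H_\omega\psi)=0$. Let $[\,\cdot\,]_e$ be the average over links with weight $e^{-S}$ at fixed tetrads. Then $X\psi+\frac12\psi XS$ is obtained from $\psi$ by replacing $\chi_s$ with $X\chi_s+\frac12\chi_s[XS]_e$. Therefore
\begin{equation}
E_0\le CN/s^2+2\sup_e\sum_n\big[\,|Y(n)|^2\,\big]_e ,
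\label{trial}
\end{equation}
with the supremum taken over the support of $\chi_s$.

The matrix $Y$ is a smooth function of $e/s$ and of the plaquettes, and it vanishes at $e/s=\mathbf 1$, $D=0$. Thus $\sum_n|Y|^2\le C(N/s^2+D)$. By \rf{plaq},
\[
S(e,U)-S(e,U^*)=\tfrac12s^2D+O\Big(s\sum d_{\mu\nu}\Big),
\]
which lies between $\frac14s^2D-CN$ and $s^2D+CN$. Jensen's inequality and \rf{I} now give
\begin{equation}
\tfrac18s^2[D]_e\le\ln\big[e^{s^2D/8}\big]_e\le CN+\ln\frac{I(s^2/8)}{I(s^2)}\le CN\Big(1+\frac{\ln s}{L}\Big).
\end{equation}
Substituting into \rf{trial}, we have the second result:
\begin{equation}
f(\lambda)\ge2|\lambda|\quad\text{for all }\lambda,\qquad f(\lambda)\le C\lambda\Big(1+\frac{|\ln\lambda|}{L}\Big)\quad\text{for }0<\lambda\le1 .
\label{fcompact}
\end{equation}

\head{Volume and Curvature}

Apply \rf{basic}, \rf{vol} and \rf{confine} to the ground state. By translation invariance,
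\begin{equation}
\la1/v\ra\le f,\qquad\la|Y|^2\ra\le f,\qquad\la w\ra\le Cf,\qquad\la v\ra\le C(1+f)/\lambda^2 .
\label{moments}
\end{equation}

A lower bound on the volume comes from the bound on $w$. By definition $b^2=w(b\sqrt v+v\hat b)$, which implies
\[
\sqrt b\le w^{1/2}v^{1/4}+(wv\hat b)^{1/4}.
\]
The average $\la\sqrt b\ra$ is finite by \rf{top}, and $\la\hat b^{1/2}\ra\le C\la\sqrt b\ra$. H\"older's inequality gives
\[
\la\sqrt b\ra\le\la w\ra^{1/2}\la v\ra^{1/4}+C\la w\ra^{1/4}\la v\ra^{1/4}\la\sqrt b\ra^{1/2},
\]
and hence
\begin{equation}
\la\sqrt b\ra^2\le Cf\,(1+\la v\ra).
\label{rootb}
\end{equation}
Since $\sigma\ge1$ we also have $w(1+\hat b)\ge1$. Applying H\"older's inequality to the cube root of this,
\begin{equation}
1\le\la w\ra\,\big\la(1+\hat b)^{1/2}\big\ra^2\le Cf+Cf^2(1+\la v\ra).
\end{equation}
Thus $\la v\ra\ge c/f^2$ once $f$ is small.

The mean curvature measured in ref.\ \cite{G2} is $\bar R=\la vR\ra/\la v\ra$. From $v(R-2\lambda)=\sqrt v\,\mathrm{tr}\,Y$ and the Schwarz inequality,
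\[
|\bar R-2\lambda|\le2\,(f/\la v\ra)^{1/2}\le Cf^{3/2}.
\]
Combining these bounds with \rf{fcompact}, we arrive at the third result. {\it For all sufficiently small $\lambda>0$ and all $L\ge|\ln\lambda|$,}
\begin{equation}
2\lambda\le f\le C\lambda,\qquad\frac c{\lambda^2}\le\la v\ra\le\frac C{\lambda^2},\qquad|\bar R-2\lambda|\le C\lambda^{3/2}.
\label{main}
\end{equation}
On smaller lattices the same bounds hold up to powers of $|\ln\lambda|$. In particular $\la v\ra\to\infty$ and $\bar R/\lambda\to2$ for every $L$.

For any $\lambda\ne0$, the trial state $\chi_2$ shows that $f\le C(1+\lambda^2)$. By \rf{moments} and \rf{rootb}, $\la1/v\ra$ and $\la\sqrt b\ra$ are then bounded uniformly in $L$. The distributions $\Psi_0^2\,dm$ are therefore tight, and converge along a subsequence to a state of the infinite lattice. This state is translation and gauge invariant, and its tetrads are non-degenerate.

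\section{Non-compact Connection}

With the non-compact connection, each component of $\omega$ enters $S$ linearly, and $\Delta S=0$ as in the continuum. The Hamiltonian is then that of the continuum fifth-time action of ref.\ \cite{G2}, with the lattice torsion defined through $\p S/\p\omega$.

At fixed tetrads introduce $y_{cab}=\sqrt v\,e_c^\mu\omega_\mu^{ab}$, in terms of which the connection supermetric is $|\delta y|^2=\delta y_{cab}\delta y_{cab}$. The part of $S$ quadratic in $\omega$ is $\sum_nV(y(n))$, where
\begin{equation}
V(y)=t_ct_c-y_{bac}y_{abc},\qquad t_c=y_{aac}.
\end{equation}
This form does not depend on the tetrad. It is diagonal on the three irreducible parts of $y$.

On the 4 totally antisymmetric components, $t=0$ and $y_{bac}y_{abc}=-|y|^2$, so $V=|y|^2$. On their complement the cyclic sum of $y_{abc}$ vanishes, which gives $y_{bac}y_{abc}=\frac12|y|^2$. The 16 traceless components therefore have $V=-\frac12|y|^2$. The 4 trace components, $y_{cab}=\frac13(\delta_{ca}t_b-\delta_{cb}t_a)$, have $t_ct_c=\frac32|y|^2$ and $V=|y|^2$.

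Since $V$ is non-degenerate we can complete the square, $z=y-\bar y(e)$. Denote the 8 positive directions by $z_+$ and the 16 negative ones by $z_-$. Then
\begin{equation}
H_\omega=\sum_n\Big[-\frac{\p^2}{\p z^2}+|z_+|^2+\tfrac14|z_-|^2\Big]\ \ge\ N\big(8+16\cdot\tfrac12\big)=16N .
\label{osc}
\end{equation}
The zero-point energy of the torsion is the same for every tetrad field. Adding \rf{basic},
\begin{equation}
H\ \ge\ N(16+2|\lambda|)+\sum_n\frac1{v(n)} .
\label{lower}
\end{equation}

For an upper bound we put the oscillators in their ground state and the tetrads near a large flat configuration:
\begin{equation}
\psi=\chi_s(e)\,\Phi,\qquad\Phi\propto\prod_nv^3\exp\big(-\tfrac12|z_+|^2-\tfrac14|z_-|^2\big).
\end{equation}
Since $d^{24}y\propto v^6d^{24}\omega$, the same constant normalizes $\Phi$ for all $e$. The Gaussian decay allows $\psi$ to be approximated in energy by states of compact support. It has $(\psi,H_\omega\psi)=16N$, and it remains to estimate the first line of \rf{He}.

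The shift $\bar y(n)$ is a smooth function of a bounded number of nearby tetrads, homogeneous of degree one. It vanishes for constant tetrads, as one sees by summing the $\nabla\omega$ term of $S$ by parts. On the support of $\chi_s$, where $e=s\mathbf 1+O(1)$, we thus have $\bar y=O(1)$ and $X\bar y=O(s)$. Also $Xy$ is linear in $y$, with constant coefficients. Each derivative $X_{ab}(n)$ acts on a bounded number of Gaussian factors, so $\int d\omega\,v^{-1}|X\Phi|^2\le C/s^2$. With \rf{bump}, the kinetic term is at most $CN/s^2$.

Next, $\omega=O(|y|/s)$, so the mean square of $R^{ab}_{\mu\nu}$ is $O(s^{-2})$. The mean of $|Y|^2$ is then at most $C(s^{-2}+\lambda^2s^4)$. Altogether
\[
f\le16+C(s^{-2}+\lambda^2s^4).
\]
Take $s=2|\lambda|^{-1/3}$, or $s\to\infty$ if $\lambda=0$. The result is that, on every lattice,
\begin{equation}
f(0)=16,\qquad 2|\lambda|\le f(\lambda)-f(0)\le C|\lambda|^{2/3},
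\label{cusp}
\end{equation}
where the lower bound holds for all $\lambda$ and the upper bound for $|\lambda|\le1$. {\it The negative free energy has its unique maximum at $\lambda=0$. It is finite and continuous there, and has a cusp.}

At $\lambda=0$ a ground state would have $\la1/v\ra=0$ by \rf{lower}, which is impossible. So there is no ground state, although the potential in $H$ is non-negative.

We can see directly what the histories do. Let $W=\sum_n1/v(n)$. By the Feynman-Kac formula, applied on bounded domains and extended by monotone convergence, $Z_T\la\exp\int W\,dt_5\ra_T$ is the kernel of $e^{-2T(H-W)}$. Bound this kernel as in \rf{Zup}, using \rf{lower}. Jensen's inequality and \rf{f} then give, for any endpoints and $|\lambda|\le1$,
\begin{equation}
\limsup_{T\to\infty}\frac1{2TN}\int_{-T}^Tdt_5\sum_n\Big\la\frac1{v(n)}\Big\ra_T\le f(\lambda)-16\le C|\lambda|^{2/3}.
\label{escape}
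\end{equation}
The volume per site therefore diverges as $\lambda\to0$ from either side. At $\lambda=0$, the fraction of fifth time which a site spends below any given volume tends to zero. In this case fixing the final state does not stabilize the volume.

\section{The Cosmological Constant}

Following refs.\ \cite{G2,G3}, suppose that $\lambda$ is a dynamical variable, constant in $t_5$ and weighted by $Z_T(\lambda)$. Let its prior distribution $\pi$ be any probability measure which gives positive weight to every interval $(0,\delta)$, and set
\[
P_T(d\lambda)\propto Z_T(\lambda)\,\pi(d\lambda).
\]
Let $f_*=0$ for the compact connection and $f_*=16$ for the non-compact one. In both cases $f\ge f_*+2|\lambda|$, and $f\to f_*$ as $\lambda\to0^+$.

By \rf{He}, $H$ is the sum of $\sum_n|Y|^2$ and a non-negative operator independent of $\lambda$. The kernel $K_1$ is at most the kernel of that operator, so the square root in \rf{Zup} is bounded uniformly in $\lambda$. The weight of $|\lambda|>\delta$ is therefore at most a constant times $e^{-2TN(f_*+2\delta)}$. By \rf{f} and Fatou's lemma, the total weight exceeds $e^{-2TN(f_*+\eta)}$ at large $T$, for every $\eta>0$. Hence, for either connection, any lattice and any endpoints,
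\begin{equation}
\limsup_{T\to\infty}\frac1{2TN}\ln P_T(|\lambda|>\delta)\le-2\delta .
\label{P}
\end{equation}
{\it A non-zero cosmological constant is suppressed exponentially in the five-dimensional lattice volume.}

The one-loop result of ref.\ \cite{G3} is a peak of the form $\exp(\mathrm{const}\cdot T/\lambda^2)$. There the cutoff is a fixed physical length, so the number of modes grows with the volume. At a fixed number of sites, $H\ge0$ excludes such growth, and the concentration \rf{P} occurs without it.

The action simulated in ref.\ \cite{G2} is a different latticization. It discretizes the fifth-time action itself, with links in the Euclidean group and weight $\det^{10}(e)$, on a periodic $L^4\times N_5$ lattice. The results above do not apply to it directly, but the singularity suspected there can be established by a short estimate.

For $e=s\mathbf 1+O(1)$, the terms of that action are bounded by constants times
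\[
s^2|T_{\mu5}|^2,\quad s^2|R_{\mu5}|^2,\quad|T_{\mu\nu}|^2,\quad|R_{\mu\nu}|^2,\quad|\lambda|s^2|R_{\mu\nu}|,\quad\lambda^2s^4 .
\]
Here the torsion $T$ and curvature $R$ are bounded by the translation and the rotation angle of the corresponding plaquette. On one slice, restrict the tetrads to $s\mathbf 1+O(1)$ and the rotation angles to $O(1/s)$. The weighted measure of this set is of order $s^{40}s^{-24}=s^{16}$ per site. On every other slice, restrict each link to be its partner on the first slice, multiplied from the left by a translation and a rotation of size $O(1/s)$. This contributes $s^{40}s^{-16}s^{-24}=1$ per site.

In this region $T_{\mu\nu}=O(1)$, while $T_{\mu5}$, $R_{\mu5}$ and $R_{\mu\nu}$ are $O(1/s)$. The action is thus bounded as long as $s\le|\lambda|^{-1/2}$. For small $\lambda$ the simulated partition function satisfies
\begin{equation}
Z_5(\lambda)\ge c'\,|\lambda|^{-8L^4},\qquad Z_5(0)=\infty,
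\end{equation}
with $c'>0$ depending on the lattice and the time step. This accounts for the reported failure to thermalize at $\lambda=0$. The exponent in the bound does not grow with $N_5$, so it implies no divergence of the free energy per site as $N_5\to\infty$.

Several questions remain. The free energy bounds \rf{fcompact} hold also at $\alpha=0$, but the proofs of \rf{forget} and of the lower bound on the volume in \rf{main} use $\alpha>0$. The gap in \rf{forget} has not been bounded uniformly in $L$. For the compact connection I have not determined $f(0)$ or the limit $\lambda\to0^-$. For the non-compact connection the existence of a ground state at $\lambda\neq0$ is open, and the cusp exponent is located only between $2/3$ and $1$. The condition $\det e>0$ was imposed from the start, so nothing is claimed about its spontaneous appearance.

Finally, \rf{main} shows that in the compact theory a typical cell is as large as the radius of curvature. The limit $\lambda\to0^+$ is therefore not by itself a continuum limit, and whether one exists is not settled here.

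\end{document}
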